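\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem*{Definitionx}{Definition}
\newtheorem*{Conventionx}{Convention}
\newtheorem{Example}[Definition]{Example}
\newtheorem{Remark}[Definition]{Remark}
\theoremstyle{plain}
\newtheorem{Theorem}[Definition]{Theorem}
\newtheorem{Proposition}[Definition]{Proposition}
\newtheorem{Lemma}[Definition]{Lemma}
\newtheorem{Corollary}[Definition]{Corollary}
\newtheorem{Main}{Theorem}
\renewcommand{\theMain}{\Alph{Main}}

\newcommand{\Aff}{\mathbb A}
\newcommand{\CC}{\mathbb C}
\newcommand{\NN}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Qbar}{\overline{\QQ}}
\newcommand{\OO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cZ}{\mathcal Z}
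\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator*{\freeprod}{\text{\Large$\ast$}}

\begin{document}

\title{Extra automorphisms in families of projective varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The automorphism group of a very general Enriques surface is attained on a Zariski open subset of the moduli space. We determine how far this can fail for arbitrary smooth projective varieties. A countable union of closed subsets of a complex affine variety is the locus of fibers with a non-trivial automorphism in some smooth projective family if and only if it can be listed by an algorithm. We also construct a family over a curve, defined over $\Qbar$, whose geometric generic fiber has trivial automorphism group although every closed fiber has an involution. Both results come from a realization theorem: the stabilizer of a vector in any linear representation of a finitely generated non-abelian free group is the full automorphism group of a smooth projective variety, uniformly in families.
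\end{abstract}
\maketitle

\begin{Conventionx}
We work over an algebraically closed subfield $k$ of $\CC$, and $B=\Spec R$ is an affine variety over $k$. A \emph{family} is a smooth projective morphism $X\to B$ with geometrically connected fibers. For $b\in B(\CC)$, we write $X_b$ for the complex fiber and $\Aut(X_b)$ for its group of automorphisms over $\CC$. Projective bundles parametrize lines.
\end{Conventionx}

W. Barth and C. Peters \cite{BP} computed the automorphism group of a very general complex Enriques surface. Their argument excludes countably many subvarieties of the moduli space, and so it says nothing about surfaces over $\Qbar$. G. Martin \cite{Martin} showed that it is enough to exclude one proper closed subset.

The same question arises in every family $X\to B$. The automorphism group scheme has countably many components, and each of them may produce extra automorphisms along its own subvariety of $B$. If the fibers are canonically polarized, only finitely many subvarieties occur. For K3 surfaces infinitely many can occur, by a theorem of K. Oguiso \cite{Oguiso} (see \cite{DORV} for hyperk\"ahler manifolds), and they are explained by jumps of the Picard number. Such jumps are sparse: by theorems of Y. Andr\'e \cite{Andre} and of D. Maulik and B. Poonen \cite{MP}, every family over $\Qbar$ has a closed fiber with the same Picard number as the geometric generic fiber.

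We show that in general the only constraint on the exceptional subvarieties is the following one.

\begin{Definitionx}
A sequence $(Z_i)_{i\in\NN}$ of Zariski closed subsets of $B$ is \emph{computable} if there are $t_1,\dots,t_m\in R$ and an algorithm which, given $i$, returns finitely many polynomials $f\in\ZZ[T_1,\dots,T_m]$ such that $Z_i$ is the common zero locus of the functions $f(t_1,\dots,t_m)$. The $t_j$ may be constants, and the $Z_i$ may be empty or repeated.
\end{Definitionx}

\begin{Main}\label{mainA}
Let $B$ be a complex affine variety and let $Z\subseteq B(\CC)$ be a countable union of Zariski closed subsets. There is a family $X\to B$ with
$$
Z=\{b\in B(\CC)\mid \Aut(X_b)\neq\{1\}\}
$$
if and only if $Z$ is the union of a computable sequence. More precisely, for every computable sequence $(Z_i)$ there is a family $X\to B$ such that, for all $b\in B(\CC)$,
$$
\Aut(X_b)\;\cong\freeprod_{\{i\,\mid\, b\in Z_i\}}\ZZ/2\ZZ .
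$$
\end{Main}

For instance, there is a family over $\Aff^1$ with $\Aut(X_t)\cong\ZZ/2\ZZ$ if $t$ is a prime number and $\Aut(X_t)=\{1\}$ for all other $t\in\CC$. The families of Theorem \ref{mainA} involve transcendental constants. The next result does not, and it shows that the theorem of Andr\'e and Maulik--Poonen has no analogue for automorphism groups.

\begin{Main}\label{mainB}
There is a family $X\to\Aff^1\setminus\{0\}$, defined over $\Qbar$, such that $\Aut(X_t)$ is trivial if $t$ is transcendental and contains an involution if $t$ is algebraic.
\end{Main}

The geometric content of both results is the following theorem.

\begin{Main}\label{mainC}
Let $P$ be a finitely generated group with a non-abelian free subgroup of finite index, let $\rho\colon P\to\GL_n(R)$ be any representation, and let $v\in R^n$. There is a family $X\to B$ such that, for all $b\in B(\CC)$,
$$
\Aut(X_b)\cong\{g\in P\mid\rho_b(g)v_b=v_b\}.
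$$
\end{Main}

\begin{Remark}
The closest earlier work is J. Lesieutre's variety with a discrete, non-finitely generated automorphism group \cite{Lesieutre}, which was followed by examples among surfaces \cite{DO,DOYZ}. These constructions use the action of a large group on an invariant rational curve, that is, a particular representation in $\PGL_2$. We borrow from \cite{Lesieutre} the method of cutting down a group by diagonals and by blowing up a product with a surface of general type. Related blow-ups realize algebraic groups in \cite{Brion,Florence}. The new ingredient here is a class of projective bundles on the square of an elliptic curve, through which \emph{every} representation of a free group can be made to act. Theorem \ref{mainA} is a universality statement in the spirit of R. Vakil's Murphy's law \cite{Vakil}.
\end{Remark}

\begin{Remark}
Our varieties are uniruled and of large dimension, and we use characteristic $0$ in an essential way. We do not obtain these results for surfaces, for minimal varieties, or in positive characteristic.
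\end{Remark}

In Section \ref{section1}, we prove that computability is necessary in Theorem \ref{mainA} and explain how to turn the stabilizer of finitely many subvarieties into an automorphism group. Section \ref{section2} constructs the invariant projective bundles, and Section \ref{section3} uses two of them to prove Theorem \ref{mainC}. In Section \ref{section4}, we encode computable sequences in representations and deduce Theorems \ref{mainA} and \ref{mainB}. Section \ref{section5} contains examples.

\section{Generalities on automorphisms in families}\label{section1}

\subsection{The locus of fibers with automorphisms}
We begin with the easy direction of Theorem \ref{mainA}.

\begin{Proposition}\label{necessary}
Let $k=\CC$, let $X\to B$ be a family, and let $J$ be the set of all $b$ with $\Aut(X_b)\neq\{1\}$. Then $J$ is a countable union of constructible sets. If it is a countable union of closed sets, then it is the union of a computable sequence.
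\end{Proposition}

\begin{proof}
Choose equations for $B\subseteq\Aff^d$ and $X\subseteq\PP^n\times B$, and let $k_0$ be the field generated by their coefficients. Since $k_0$ is finitely generated, its arithmetic can be carried out by an algorithm. Let $J_i$ be the set of $b$ such that $X_b$ has a non-trivial automorphism whose graph is the zero set of $i$ forms of bidegree $(i,i)$ on $\PP^n\times\PP^n$. Then $J=\bigcup_{i\geq1}J_i$.

By Zariski's Main Theorem, a closed subset of $X_b\times X_b$ is the graph of an automorphism if and only if both projections to $X_b$ are bijective. Hence $J_i$ is defined by a first-order formula with parameters in $k_0$, which can be computed from $i$. Quantifier elimination writes $J_i$ effectively as a finite union of sets $V(I)\setminus V(g)$. The closure of such a set is $V(I:g^\infty)$, and the saturation can be computed. Clearing denominators, and taking for the $t_j$ the coordinates of $\Aff^d$ and the generators of $k_0$, we see that the closures $\overline{J_i}$ form a computable sequence.

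Suppose that $J$ is a countable union of closed sets. Since $\CC$ is uncountable, an irreducible locally closed subset of $J$ lies in one of them. Thus $\overline{J_i}\subseteq J$ for all $i$.
\end{proof}

\subsection{Marked families}

\begin{Definition}
A smooth connected complex projective variety is \emph{admissible} if its topological Euler characteristic is non-zero and it has no non-constant morphism to a curve of genus at least $2$. A family is admissible if its fibers are.

A \emph{marking} of a family $Y\to B$ is a finite list $\cZ$ of closed subschemes of $Y$ which are smooth over $B$. We write $\Aut(Y_b,\cZ)$ for the group of automorphisms of $Y_b$ preserving $Z_b$ for each $Z\in\cZ$. If a group $P$ acts on $Y$ over $B$, we say that $\cZ$ \emph{cuts out} $P$ if the action induces an isomorphism $P\cong\Aut(Y_b,\cZ)$ for every $b\in B(\CC)$.
\end{Definition}

Products of admissible varieties are admissible.

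\begin{Lemma}\label{constant}
Let $Y$ be an admissible variety and let $U$ be a complex variety with $\OO(U)=\CC$. Every automorphism of $Y\times U$ over $U$ has the form $g\times{\rm id}_U$.
\end{Lemma}

\begin{proof}
The identity component $\Aut^0_Y$ acts on the Albanese variety of $Y$ by translations. This action is trivial, because every vector field on $Y$ has a zero. The kernel of this action is affine by the Nishi--Matsumura theorem \cite{Matsumura}. So all components of $\Aut_Y$ are affine, and every morphism $U\to\Aut_Y$ is constant.
\end{proof}

\begin{Lemma}\label{product}
Let $(Y,\cZ)$ and $(Y',\cZ')$ be marked admissible families, and suppose that $\cZ'$ contains a section of $Y'\to B$. Mark $Y\times_BY'$ by the list $\cZ''$ of all preimages of members of $\cZ$ and $\cZ'$. Then
$$
\Aut(Y_b\times Y'_b,\cZ'')=\Aut(Y_b,\cZ)\times\Aut(Y'_b,\cZ').
$$
\end{Lemma}

\begin{proof}
An element of the left-hand side preserves a fiber of the projection to $Y'_b$. By the rigidity lemma, applied to it and to its inverse, it covers an automorphism of $Y'_b$. By Lemma \ref{constant}, it is a product of automorphisms of the two factors.
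\end{proof}

The next proposition removes the marking. It is a variant of \cite[Step 3]{Lesieutre} which allows for a finite extension of the group.

\begin{Proposition}\label{unmark}
Let a group $P$ act over $B$ on an admissible family $Y$, and let $(Z_1,\dots,Z_r)$ be a marking which cuts out a normal subgroup $P_0\subseteq P$ of finite index. Let $Z_0\subseteq Y$ be a closed subscheme which is smooth over $B$. Then there is a family $X\to B$ such that, for all $b\in B(\CC)$,
$$
\Aut(X_b)\cong\{g\in P\mid gZ_{0,b}=Z_{0,b}\}.
$$
\end{Proposition}

\begin{proof}
Put $\Sigma=P/P_0$. There is a smooth projective curve $D_1$ over $k$ with $\Aut(D_1)\cong\Sigma$ \cite{MV}, necessarily of genus at least $2$, and there is a curve $D_2$ of larger genus without non-trivial automorphisms \cite{Poonen}. The surface $S=D_1\times D_2$ has automorphism group $\Sigma$. The diagonal action of $P$ on $Y_b\times S$ is faithful.

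Choose $p_0,\dots,p_r\in S(k)$ with free and pairwise distinct $\Sigma$-orbits, and let $U\subseteq S$ be the complement of these orbits. Let $X$ be the blow-up of $Y\times S$ along
$$
(Z_0\times\Sigma p_0)\ \cup\ \bigcup_{j=1}^r\ \bigcup_{g\in P/P_0}gZ_j\times\{gp_j\}.
$$
This is a disjoint union of smooth $B$-schemes of codimension at least $2$. Hence $X$ is a family, and the blow-up commutes with passing to fibers.

Let $\gamma\in\Aut(X_b)$. All morphisms $Y_b\to S$ are constant, so $\gamma$ covers a birational self-map $\sigma$ of $S$. As $S$ contains no rational curves, $\sigma\in\Sigma$. Since $\OO(U_\CC)=\CC$, Lemma \ref{constant} shows that $\gamma$ is induced by an automorphism $h\times\sigma$ of $Y_b\times S$. Conversely, such an automorphism lifts to $X_b$ if and only if it preserves the center.

Suppose that it does, and choose $g\in P$ with image $\sigma$. Then $g^{-1}h$ preserves $Z_{1,b},\dots,Z_{r,b}$, so it lies in $P_0$. Thus $h\times\sigma$ comes from $P$. Finally, an element of $P$ preserves the center if and only if it preserves $Z_{0,b}$.
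\end{proof}

\section{Invariant projective bundles on the square of an elliptic curve}\label{section2}

We will use the following notation and facts.
\begin{itemize}
\item $E$ is an elliptic curve over $\Qbar$ without complex multiplication, and $A=E\times E$. The automorphisms of $A$ fixing $0$ form the group $\GL_2(\ZZ)$, which acts on the tangent space by its standard representation.
\item $F_a=\{a\}\times E$ and $F'_a=E\times\{a\}$ are the fibers of the two projections.
\item For $N\geq2$, $\Gamma(N)\subseteq\GL_2(\ZZ)$ is the group of matrices congruent to $1$ modulo $N$. Its elements
$$
\alpha_N=\begin{pmatrix}1&N\\0&1\end{pmatrix},\qquad
\beta_N=\begin{pmatrix}1&0\\N&1\end{pmatrix}
$$
are translations along the two elliptic fibrations. They freely generate a free group $\Lambda_N$.
\item By \cite{Sanov}, $\Lambda_2$ consists of the matrices in $\SL_2(\ZZ)\cap\Gamma(2)$ with diagonal entries congruent to $1$ modulo $4$. In particular,
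$[\Lambda_2,\Lambda_2]\subseteq\Gamma(4)\subseteq\Lambda_2$.
\item $e_N$ is the Weil pairing on $E[N]$, and $C\subseteq E[N]$ is a cyclic subgroup. Thus $e_N$ is trivial on $C\times C$.
\end{itemize}
We drop the index from $\alpha_N$ and $\beta_N$ when $N$ is clear.

\subsection{The bundles and their symmetries}
Let $W\neq0$ be a free $R$-module of finite rank with two decompositions
$$
W=\bigoplus_{a\in C}W_a=\bigoplus_{a\in C}W'_a,
$$
and let $\pi_a$ and $\pi'_a$ be the corresponding projectors. We assume that
\begin{equation}\tag{$\ast$}\label{star}
(\pi_a,\pi'_{a'})\colon W\to W_a\oplus W'_{a'}\ \text{ is surjective for all }a,a'\in C.
\end{equation}
Let $\cE\subseteq W\otimes_k\OO_A$ be the sheaf of sections $w$ such that $\pi_aw$ vanishes on $F_a$ and $\pi'_aw$ vanishes on $F'_a$ for all $a\in C$. We regard it as a sheaf on $A\times B$.

Near a point $(a,a')\in C\times C$, let $x$ and $y$ be equations of $F_a$ and $F'_{a'}$. By \eqref{star}, there is a splitting $W\cong W_a\oplus W'_{a'}\oplus W''$ in which $\pi_a$ and $\pi'_{a'}$ become the first two coordinate maps. In this splitting,
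$$
\cE=(W_a\otimes x\OO_A)\oplus(W'_{a'}\otimes y\OO_A)\oplus(W''\otimes\OO_A).
$$
Near any other point, at most one condition is imposed. Therefore $\cE$ is a vector bundle, and its formation commutes with base change in $R$. Away from the curves $F_a$ and $F'_a$ with $a\in C$, its fiber is $W$.

\begin{Lemma}\label{weil}
For each $a\in E[N]$, there is a rational function $\phi_a$ on $A$ with divisor $\alpha^*(F_a-F_0)-(F_a-F_0)$ whose restriction to $F'_c$ is the constant $e_N(c,a)$ for all $c\in E[N]$.
\end{Lemma}

\begin{proof}
Let $\mathfrak d=(a)-(0)$. Since $\mathfrak d$ has degree $0$, there is a function $\theta(x,y)$ on $A$ with divisor $(x+y)^*\mathfrak d-x^*\mathfrak d-y^*\mathfrak d$ \cite[\S8]{Mumford}. There is also a function $g$ on $E$ with divisor $[N]^*\mathfrak d$, and $g(y+c)=e_N(c,a)g(y)$ by the definition of the Weil pairing \cite[III.8]{Silverman}. The function $\phi_a=\theta(x,Ny)g(y)$ has the required divisor and satisfies
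$$
\phi_a(x,y+c)=e_N(c,a)\phi_a(x,y).
$$
As $\alpha$ is the identity on $F'_0$, the restriction of $\phi_a$ to $F'_0$ has trivial divisor. We scale $\phi_a$ so that this restriction is $1$.
\end{proof}

\begin{Proposition}\label{lift}
Put $\Phi=\sum_{a\in C}\phi_a(x,y)\pi_a$ and $\Phi'=\sum_{a\in C}\phi_a(y,x)\pi'_a$. The rational maps
$$
(p,[w])\mapsto(\alpha p,[\Phi(p)w])\quad\text{and}\quad(p,[w])\mapsto(\beta p,[\Phi'(p)w])
$$
extend to automorphisms of $\PP(\cE)$ over $B$. Thus the action of $\Lambda_N$ on $A$ lifts to $\PP(\cE)$.

If $c\in E[N]\setminus C$, then $\alpha$ and $\beta$ act on the fiber $\PP(W)$ over $(c,c)$ by
\begin{equation}\label{isotropy}
\sum_{a\in C}e_N(c,a)\pi_a\quad\text{and}\quad\sum_{a\in C}e_N(c,a)\pi'_a .
\end{equation}
\end{Proposition}

\begin{proof}
By symmetry, it suffices to treat $\alpha$. We work inside the constant sheaf $W\otimes_kk(A)$. Put
$$
\mathcal F=\bigoplus_{a\in C}W_a\otimes\OO_A(-F_a),\qquad\mathcal M=\OO_A(\alpha^*F_0-F_0).
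$$
The divisors of the $\phi_a$ show that $\Phi\mathcal F=\alpha^*\mathcal F\otimes\mathcal M$.

The subsheaf $\cE\subseteq\mathcal F$ is defined by the vanishing of $\pi'_{a'}w$ at the generic point of $F'_{a'}$, for each $a'\in C$. The same conditions define $\alpha^*\cE\otimes\mathcal M$ inside $\alpha^*\mathcal F\otimes\mathcal M$, because $\alpha$ preserves $F'_{a'}$ and $\mathcal M$ equals $\OO_A$ at its generic point. At this point, $\Phi$ is regular with value $\sum_ae_N(a',a)\pi_a={\rm id}_W$. Hence
$$
\Phi\cE=\alpha^*\cE\otimes\mathcal M,
$$
which gives the automorphism. As $\Lambda_N$ is free, the two lifts define an action.

The point $(c,c)$ is fixed by $\alpha$ and lies on no $F_a$ with $a\in C$, so all $\phi_a$ are regular and non-zero there. Formula \eqref{isotropy} now follows from Lemma \ref{weil}.
\end{proof}

\subsection{All automorphisms}
Fix $o\in A[N]$ and put
$$
Y=\PP(\cE)\times_A\Bl_oA.
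$$
The group $\Lambda_N$ acts on $Y$. The fibers $Y_b$ have Euler characteristic ${\rm rk}\,W$ and are birational to $A\times\PP(W_b)$, so $Y$ is admissible. The fiber of $Y\to A$ over $o$ is $\PP(T_oA)\times\PP(\cE_o)$.

\begin{Lemma}\label{vertical}
Let $b\in B(\CC)$.
\begin{enumerate}[(i)]
\item Every automorphism of $Y_b$ is induced by an automorphism of $\PP(\cE_b)$ which covers an automorphism of $A$ fixing $o$.
\item Every endomorphism of $\cE_b$ is induced by an endomorphism of $W_b$ preserving both decompositions.
\item An automorphism of $\PP(\cE_b)$ over $A$ which is the identity on one fiber is induced by an automorphism of $W_b$ preserving both decompositions.
\end{enumerate}
\end{Lemma}

\begin{proof}
The map $Y_b\to A$ is the Albanese map, and its fiber dimension jumps only at $o$. So an automorphism of $Y_b$ covers an automorphism $h$ of $A$ fixing $o$. Over $A\setminus\{o\}$, it gives a section of the scheme of isomorphisms from $\PP(\cE_b)$ to $h^*\PP(\cE_b)$. This scheme is affine over $A$, so the section extends across $o$. This proves (i).

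An endomorphism of $\cE_b$ is a matrix $u(x,y)$ of rational functions. For $y\notin C$, the restriction of $\cE_b$ to $F'_y$ is $\bigoplus_a(W_a)_b\otimes\OO_E(-a)$. The line bundles $\OO_E(-a)$ have the same degree and are pairwise non-isomorphic. Hence $u$ is independent of $x$ and preserves the first decomposition. The symmetric argument completes the proof of (ii).

An automorphism of $\PP(\cE_b)$ over $A$ comes from an isomorphism $u\colon\cE_b\to\cE_b\otimes\mathcal L$, and taking determinants shows that the line bundle $\mathcal L$ is torsion. If $u$ is a scalar on one fiber, then its trace is a non-zero section of $\mathcal L$. So $\mathcal L$ is trivial, and (iii) follows from (ii).
\end{proof}

\section{Stabilizers as automorphism groups}\label{section3}

Formula \eqref{isotropy} realizes representations of a free product of two cyclic groups. Two difficulties remain. For large $N$, the group $\Lambda_N$ has infinite index in $\GL_2(\ZZ)$, and other matrices might also lift to $\PP(\cE)$. Moreover, the action \eqref{isotropy} has a large kernel. We remove each difficulty by marking a diagonal. The first diagonal compares our bundle with one of level $2$, where $\Lambda_2$ has finite index.

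\subsection{A bundle of rank two}
For $M\geq2$, let $\psi\colon\Lambda_2\to\Lambda_{2M}$ be the isomorphism with $\psi(\alpha_2)=\alpha_{2M}$ and $\psi(\beta_2)=\beta_{2M}$.

\begin{Lemma}\label{ranktwo}
There is an admissible variety $Y_1$ over $k$ with an action of $\Lambda_2$ and with
\begin{enumerate}[(i)]
\item an invariant closed subvariety $\Xi_1$ and a smooth equivariant surjection $\xi_1\colon\Xi_1\to\PP^1$, where $\Lambda_2$ acts on $\PP^1$ through $\psi$,
\item a marking which cuts out $\Gamma(4)$, and
\item a $k$-point fixed by $[\Lambda_2,\Lambda_2]$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Apply Section \ref{section2} with $R=k$, $N=2$, $C=\{0,a\}$ of order $2$, $o=0$ and $W=kw_1\oplus kw_2$, where
$$
W_a=\langle w_1\rangle,\quad W_0=\langle w_2+Mw_1\rangle,\quad
W'_a=\langle w_2\rangle,\quad W'_0=\langle w_1+Mw_2\rangle .
$$
These four lines are distinct, so \eqref{star} holds. Let $Y_1$ be the resulting variety, $\Xi_1$ its fiber over $0$, and $\xi_1$ the projection to $\PP(\cE_0)$.

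To compute the action on $\PP(\cE_0)$, use the coordinates $x,y$ near $0$ given by a uniformization of $E$. Then $(yw_1,xw_2)$ is a frame of $\cE$, and $(yw_1,(x+2y)w_2)$ is the corresponding frame of $\alpha^*\cE$. By Lemma \ref{weil}, we have $\phi_0=1$ and
$$
\phi_a^{-1}=(1+y\eta)\,\frac{x+2y}{x}
$$
with $\eta$ holomorphic. The matrix $\phi_a^{-1}\Phi=\pi_a+\phi_a^{-1}\pi_0$ fixes $yw_1$ and maps $xw_2$ to
$$
M\bigl(2+\eta\cdot(x+2y)\bigr)\,yw_1+(1+y\eta)\,(x+2y)w_2 .
$$
Evaluating the coefficients at $0$, we see that $\alpha_2$ acts by $\alpha_{2M}$. By symmetry, $\beta_2$ acts by $\beta_{2M}$. This proves (i).

Let $U$ be the group of automorphisms of $\PP(\cE_\CC)$ over $A$. Only scalars preserve four distinct lines in $W$. So by Lemma \ref{vertical}(ii), sending an isomorphism $\cE\cong\cE\otimes\mathcal L$ to $\mathcal L$ embeds $U$ in $\Pic(A)[2]$. By Lemma \ref{vertical}(iii), $U$ acts faithfully on $\PP(\cE_0)$. Its image is a finite subgroup of $\PGL_2(\CC)$ normalized by the Zariski dense group $\Lambda_{2M}$, and therefore $U$ is trivial. Now mark the fibers of $Y_1$ over the points of $A[4]$. An automorphism preserving them covers an element of $\Gamma(4)\subseteq\Lambda_2$, and it is the given lift of this element because $U$ is trivial. This proves (ii).

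For $c\in E[2]\setminus C$, both generators act on the fiber $\PP^1$ over $(c,c)$ by involutions, by \eqref{isotropy}. So $[\Lambda_2,\Lambda_2]$ acts on it through a cyclic group and has a fixed point.
\end{proof}

\subsection{Arbitrary representations}

\begin{Proposition}\label{free}
Let $P$ be a free group of finite rank $r\geq2$, acting linearly on $V=R^n$, with $n\geq1$. There is an admissible family $Y\to B$ with an action of $P$ and with
\begin{enumerate}[(i)]
\item a marking which contains a section and cuts out $P$, and
\item an invariant closed subscheme $\Xi$ and a smooth equivariant surjection $\xi\colon\Xi\to\PP(V)$ over $B$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Choose an odd $M$ with $(M-1)^2\geq r+2$ and put $N=2M$.

\medskip
\noindent\textbf{Step 1:} The representation $W$.

Let $G=\ZZ/M\ZZ*\ZZ/M\ZZ$ be the quotient of $\Lambda_N$ by the relations $\alpha^M=\beta^M=1$, and write $h\mapsto\bar h$ for the quotient map. The kernel $K$ of $G\to(\ZZ/M\ZZ)^2$ is free on the commutators $[\bar\alpha^i,\bar\beta^j]$ with $0<i,j<M$ \cite[I.1.3]{Serre}. We identify $P$ with the subgroup of $\Lambda_N$ generated by $r$ of the corresponding commutators $[\alpha^i,\beta^j]$. Then $P$ maps isomorphically onto a free factor of $K$, say $K=\bar P*P'$, where $P'$ is free of rank at least $2$. Let $q\colon K\to P\subseteq\SL_2(\ZZ)$ be the homomorphism which kills $P'$ and satisfies $q(\bar h)=h$ for $h\in P$. Let $q'\colon K\to\SL_2(\ZZ)$ be a homomorphism which kills $\bar P$ and is injective on $P'$.

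Let $L$ and $L'$ be the representations of $K$ on $R^2$ given by $q$ and $q'$, and let $K$ act on $V$ through $q$. Put
$$
W^0=L\oplus(V\otimes L'),\qquad W={\rm Ind}_K^G\,W^0=\bigoplus_{g\in G/K}gW^0 .
$$
A non-abelian free subgroup of $\SL_2(\ZZ)$ acts irreducibly on $\CC^2$. So $L_b$ is irreducible, and $(V\otimes L')_b$ is a sum of irreducible two-dimensional representations of $P'$. Thus $W^0_b$ has no one-dimensional quotient, and neither has the representation $W_b$ of $G$.

\medskip
\noindent\textbf{Step 2:} The family $Y_2$.

Let $C\subseteq E[M]$ be cyclic of order $M$. The decomposition $E[N]=E[2]\oplus E[M]$ is orthogonal for $e_N$. Hence there is $c\in E[M]$ such that $a\mapsto e_N(c,a)$ is an isomorphism from $C$ onto the $M$-th roots of unity. Let $c_0\in E[2]$ be non-zero. Then $e_N(c_0,C)=1$, and neither $c$ nor $c_0$ lies in $C$.

Let $W_a$ and $W'_a$ be the eigenspaces of $\bar\alpha$ and $\bar\beta$ for the eigenvalue $e_N(c,a)$. If the map in \eqref{star} failed to be surjective at a point $b$, then some non-zero linear form on $W_b$ would factor through both $\pi_a$ and $\pi'_{a'}$. It would define a one-dimensional quotient of $W_b$. So \eqref{star} holds by Step 1.

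Let $Y_2$ be the family of Section \ref{section2} for $o=(c,c)$. Its fiber over $o$ is $\Xi_2=\PP^1\times\PP(W)$, where $\PP^1=\PP(T_oA)$. By \eqref{isotropy}, an element $h\in\Lambda_N$ acts on $\Xi_2$ by $(h,\bar h)$, and it acts trivially on the fiber over $(c_0,c_0)$.

Let $\cZ_2$ consist of the fibers over the points of $A[N]$, together with sections which form a projective frame of the fiber $\PP(W)$ over $(c_0,c_0)$. This marking is preserved by $\Lambda_N$. By Lemma \ref{vertical}(i) and (iii), an element of $\Aut(Y_{2,b},\cZ_2)$ covers an element of $\Gamma(N)$ and is determined by it. We may therefore write
$$
\Lambda_N\subseteq\Aut(Y_{2,b},\cZ_2)\subseteq\Gamma(N).
$$

\medskip
\noindent\textbf{Step 3:} The two diagonals.

Let $Y_1$ be as in Lemma \ref{ranktwo} and put $Y=Y_1\times Y_2$. By Lemma \ref{product}, the automorphisms of $Y_b$ preserving the product marking are the pairs $(g,h)$ with $g\in\Gamma(4)$ and $h\in\Aut(Y_{2,b},\cZ_2)$. We add to the marking the smooth $B$-schemes
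\begin{align*}
\Delta_1&=\{(u,\ell,w)\in\Xi_1\times\PP^1\times\PP(W)\mid\xi_1(u)=\ell\},\\
\Delta_2&=\{(u,\ell,w)\in Y_1\times\PP^1\times\PP(L)\mid w=\ell\},
\end{align*}
where $\PP(L)=\PP^1_B$. Note that $\Gamma(N)$ injects into $\PGL_2(\CC)$, since $N\geq3$.

A pair $(g,h)$ preserves $\Delta_{1,b}$ if and only if $h=\psi(g)$. In that case $h\in\Lambda_N$, so $h$ acts on $\Xi_2$ by $(h,\bar h)$. If the pair also preserves $\Delta_{2,b}$, then $\bar h$ preserves $L_b\subseteq W^0_b$. This forces $\bar h\in K$, and then $h=q(\bar h)\in P$. Conversely, if $h\in P$, then $\psi^{-1}(h)\in[\Lambda_2,\Lambda_2]\subseteq\Gamma(4)$, and $(\psi^{-1}(h),h)$ preserves both diagonals.

So the marking cuts out $P$, acting by $h\mapsto(\psi^{-1}(h),h)$. The fixed point of Lemma \ref{ranktwo}(iii) and a section in $\cZ_2$ give a section of $Y$ fixed by $P$, which we add to the marking. This proves (i). For (ii), choose a basis vector $w'$ of $L'$ and take $\Xi=Y_1\times\PP^1\times\PP(V\otimes w')$.
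\end{proof}

\begin{Corollary}[= Theorem \ref{mainC}]\label{CorollaryC}
Let $P$ be a finitely generated group with a non-abelian free subgroup of finite index, acting linearly on $V=R^n$, and let $v\in V$. There is a family $X\to B$ such that $\Aut(X_b)$ is isomorphic to the stabilizer of $v_b$ in $P$ for all $b\in B(\CC)$.
\end{Corollary}

\begin{proof}
Let $P_0\subseteq P$ be a normal non-abelian free subgroup of finite index $d$. Inducing an embedding $P_0\subseteq\SL_2(\ZZ)$ gives a faithful integral representation $V_0$ of $P$. Replace $V$ by $V\oplus(V_0\otimes R)\oplus R$ and $v$ by $(v,0,1)$. The stabilizer of $v_b$ is unchanged and now equals the stabilizer of the point $[v_b]$. Moreover, $P$ acts faithfully on every $\PP(V_b)$.

Let $Y$, $\Xi$ and $\xi$ be given by Proposition \ref{free} for $P_0$ and $V$. Let $\mathbf Y$ be the $B$-scheme of maps $f\colon P\to Y$ with $f(hg)=hf(g)$ for all $h\in P_0$. The group $P$ acts on it by $(g'f)(g)=f(gg')$. Evaluation at coset representatives $g_1=1,g_2,\dots,g_d$ identifies $\mathbf Y$ with the $d$-fold fiber product of $Y$ over $B$, on which $h\in P_0$ acts by $(g_jhg_j^{-1})_j$. By Lemma \ref{product}, the product marking cuts out $P_0^d$.

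Let $\boldsymbol\Xi\subseteq\mathbf Y$ consist of the maps $f$ with values in $\Xi$ such that $\xi(f(g))=g\,\xi(f(1))$ for all $g\in P$. It is $P$-invariant. It is also the preimage under $\xi^d$ of the image of the embedding $(g_1,\dots,g_d)\colon\PP(V)\to\PP(V)^d$. Hence $f\mapsto\xi(f(1))$ is a smooth $P$-equivariant surjection $\boldsymbol\Xi\to\PP(V)$.

An element $(h_j)\in P_0^d$ preserves $\boldsymbol\Xi_b$ if and only if $h_jg_j=g_jh_1$ for all $j$. So after adding $\boldsymbol\Xi$, the marking cuts out $P_0$. Apply Proposition \ref{unmark}, taking for $Z_0$ the preimage in $\boldsymbol\Xi$ of the section $[v]$.
\end{proof}

\section{Representations and computable sequences}\label{section4}

It remains to find representations whose stabilizers jump in a prescribed way. Let $H$ be a group and $R_0$ a commutative ring. A \emph{matrix coefficient} of $H$ over $R_0$ is a function $h\mapsto\lambda(hv)$, where $v$ is a vector and $\lambda$ is a linear form in a representation $H\to\GL_n(R_0)$. Direct sums and tensor products show that any polynomial in matrix coefficients is again a matrix coefficient. Homomorphisms $H\to\ZZ$ and $H\to R_0^\times$ are examples.

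\subsection{From matrix coefficients to involutions}
Let $H$ be a non-trivial free group of finite rank and let $P=H*\langle\iota\rangle$, where $\iota$ has order $2$. This group satisfies the hypothesis of Theorem \ref{mainC}. The kernel of the retraction $P\to H$ is the free product of the groups $\langle h^{-1}\iota h\rangle$, $h\in H$. The next proof uses the classical leading coefficient argument for linear representations of free products (cf.\ \cite{Nisnevich}).

\begin{Lemma}\label{reflection}
Let $\mu_1,\dots,\mu_l$ be matrix coefficients of $H$ over $R_0$. There are a representation of $P$ on a free $R_0[s]$-module of finite rank and a vector $v$ with the following property. Let $b\colon R_0[s]\to\CC$ be a ring homomorphism and put
$$
H(b)=\{h\in H\mid b(\mu_j(h))=0\text{ for all }j\}.
$$
\begin{enumerate}[(i)]
\item The involutions $h^{-1}\iota h$ with $h\in H(b)$ fix $v_b$.
\item Suppose that $b(s)$ is not a root of any polynomial over $b(R_0)$ whose leading coefficient is non-zero and is an integer multiple of some $b(\mu_j(h))$. Then these involutions generate the stabilizer of $v_b$.
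\end{enumerate}
\end{Lemma}

\begin{proof}
Embed $H$ in $\SL_2(\ZZ)$, and let $\delta(h)$ be the sum of the squares of the entries of $h-1$. This is a matrix coefficient over $\ZZ$ which vanishes only at $h=1$. For each $j$, take the direct sum of representations giving $\mu_j$, $\delta$ and the constant $2$. We get a representation $V_j$ of $H$, vectors $v_j,u_1,u_0$ and a linear form $\lambda$ with
$$
\lambda(hv_j)=\mu_j(h),\qquad\lambda(hu_1)=\delta(h),\qquad\lambda(hu_0)=2,
$$
where all $hu_1$ are non-zero vectors with integer coordinates. Extend scalars to $R_0[s]$ and put
$$
\iota w=w-\lambda(w)(u_0+su_1).
$$
This is an involution, since $\lambda(u_0+su_1)=2$. Let $V_0$ be the module of $2\times2$ matrices, on which $H$ acts by left multiplication and $\iota$ acts trivially, and let $v_0$ be the identity matrix. We take $v=(v_0,\dots,v_l)\in V_0\oplus\dots\oplus V_l$.

For $j\geq1$, we have $h^{-1}\iota hv_j=v_j-\mu_j(h)h^{-1}(u_0+su_1)$, which proves (i).

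For (ii), let $g$ fix $v_b$, and write $g=h_0\iota h_1\cdots\iota h_n$ with $h_i\in H$ and $h_1,\dots,h_{n-1}\neq1$. We use induction on $n$. If $n=0$, then $g=1$ because $g$ fixes $v_0$. If $n>0$ and $j\geq1$, then $gv_j-v_j$ is a polynomial in $s$ of degree at most $n$, and the coefficient of $s^n$ is
$$
(-1)^n\,\delta(h_1)\cdots\delta(h_{n-1})\,\mu_j(h_n)\,h_0u_1 .
$$
Consider a coordinate in which $h_0u_1$ is non-zero. The hypothesis on $b(s)$ gives $b(\mu_j(h_n))=0$. Thus $h_n\in H(b)$. The element $g\cdot h_n^{-1}\iota h_n$ fixes $v_b$ and involves only $n-1$ letters $\iota$, so the induction hypothesis applies to it.
\end{proof}

\subsection{From algorithms to matrix coefficients}
We use the following theorem of Yu. Matiyasevich. The uniqueness of the solution is what gives exactly one involution for each $Z_i$ containing $b$.

\begin{Theorem}[{\cite{Mat74}, \cite[\S7.2]{MatBook}}]\label{singlefold}
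Let $\mathcal S\subseteq\NN^n$ be recursively enumerable. There are $d\geq1$ and a polynomial $\Psi$ with integer coefficients such that, for $\mathbf a\in\NN^n$, the equation
$$
\Psi(\mathbf a,z_1,\dots,z_d,2^{z_1},\dots,2^{z_d})=0
$$
has exactly one solution $z\in\NN^d$ if $\mathbf a\in\mathcal S$, and none otherwise.
\end{Theorem}

We also use that, in size at least $3$, every elementary matrix ${\rm e}_{pq}(f)$ with $f\in\ZZ[T_1,\dots,T_m]$ can be written effectively as a word in the finitely many matrices ${\rm e}_{pq}(1)$ and ${\rm e}_{pq}(T_j)$. This follows from the identities ${\rm e}_{pq}(f){\rm e}_{pq}(g)={\rm e}_{pq}(f+g)$ and $[{\rm e}_{pq}(f),{\rm e}_{qr}(g)]={\rm e}_{pr}(fg)$ for distinct $p,q,r$.

\begin{Lemma}\label{encode}
Let $m\geq1$ and let $Z_i\subseteq\CC^m$, $i\in\NN$, be the zero sets of finite lists of integer polynomials which can be computed from $i$. There are a free group $H$ of finite rank, pairwise distinct elements $h_i\in H$, and matrix coefficients $\mu_1,\dots,\mu_l$ of $H$ over $\QQ[T_1,\dots,T_m]$ such that, for all $t\in\CC^m$,
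$$
\{h\in H\mid\mu_j(h)(t)=0\text{ for all }j\}=\{h_i\mid t\in Z_i\}.
$$
\end{Lemma}

\begin{proof}
By Kronecker's theorem, $Z_i$ is the zero set of $m+1$ integer polynomials $f_{i0},\dots,f_{im}$. Equality of zero sets is decidable, so these can be computed from $i$ by an exhaustive search.

Let $Q$ be the free group on a letter $x_0$ and on the symbols ${\rm e}_{pq}(1)$ and ${\rm e}_{pq}(T_j)$ in size $m+2$. Let $\varepsilon\colon Q\to\GL_{m+2}(\ZZ[T_1,\dots,T_m])$ be the evident representation with $\varepsilon(x_0)=1$. From $i$, we can compute a word $w_i\in Q$, with exponent sum $i$ in $x_0$, such that $\varepsilon(w_i)$ has first row $(1,f_{i0},\dots,f_{im})$. The $w_i$ are pairwise distinct.

Embed $Q$ in $\SL_2(\ZZ)$, and apply the injection $\ZZ\to\NN$, $n\mapsto2n^2+n$, to the four entries. This gives a computable injection $\kappa\colon Q\to\NN^4$ whose components are matrix coefficients. Let $d$ and $\Psi$ be given by Theorem \ref{singlefold} for $\mathcal S=\{\kappa(w_i)\mid i\in\NN\}$.

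Let $H$ be the free product of $Q$ and the free group on $x_1,\dots,x_{2d}$, and choose an embedding $H\subseteq\SL_2(\ZZ)$. Let $w\colon H\to Q$ be the retraction killing the new letters, and let $z_j\colon H\to\ZZ$ be the exponent sum in $x_j$. We take the following matrix coefficients:
\begin{enumerate}[(a)]
\item the entries of $h-w(h)\,x_1^{z_1(h)}\cdots x_{2d}^{z_{2d}(h)}$,
\item $z_{d+j}(h)-2^{z_j(h)}$ for $1\leq j\leq d$,
\item $\Psi(\kappa(w(h)),z_1(h),\dots,z_{2d}(h))$,
\item the last $m+1$ entries of the first row of $\varepsilon(w(h))$.
\end{enumerate}
In (a), each factor of the product is a representation of $H$, so these entries are indeed matrix coefficients.

The functions (a)--(c) take values in $\QQ$. The vanishing of (a) says that $h$ is the displayed word in $w(h)$ and the $z_j(h)$. The vanishing of (b) forces $z_j(h)\geq0$. By the choice of $\Psi$, the common zeros of (a)--(c) therefore consist of exactly one element $h_i$ with $w(h_i)=w_i$ for each $i$. The values of (d) at $h_i$ are $f_{i0},\dots,f_{im}$.
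\end{proof}

\begin{Corollary}[= Theorem \ref{mainA}]\label{CorollaryA}
Let $k=\CC$. For every computable sequence $(Z_i)$ in $B$, there is a family $X\to B$ such that $\Aut(X_b)$ is the free product of copies of $\ZZ/2\ZZ$ indexed by $\{i\mid b\in Z_i\}$. A countable union of closed subsets of $B$ is the locus of fibers with non-trivial automorphisms of some family if and only if it is the union of a computable sequence.
\end{Corollary}

\begin{proof}
By definition, $(Z_i)$ is the preimage of a sequence as in Lemma \ref{encode} under a morphism $t=(t_1,\dots,t_m)\colon B\to\Aff^m$. Apply Lemma \ref{encode}, and then Lemma \ref{reflection} with $R_0=\QQ[T_1,\dots,T_m]$.

Choose $s_0,\dots,s_m\in\CC$ algebraically independent over $\QQ$. The homomorphisms $R_0[s]\to R$ given by $T_j\mapsto t_j$ and $s\mapsto s_\nu$ yield $m+1$ representations of $P$ over $R$, with vectors $v^{(0)},\dots,v^{(m)}$. Let $b\in B(\CC)$. By Lemma \ref{reflection}(i), the group
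$$
P_b=\langle h_i^{-1}\iota h_i\mid b\in Z_i\rangle\cong\freeprod_{\{i\,\mid\,b\in Z_i\}}\ZZ/2\ZZ
$$
fixes all $v^{(\nu)}_b$. The field $\QQ(t(b))$ has transcendence degree at most $m$, so some $s_\nu$ is transcendental over it. For this $\nu$, the stabilizer of $v^{(\nu)}_b$ equals $P_b$ by Lemma \ref{reflection}(ii).

Thus, for every $b$, the vector $(v^{(0)}_b,\dots,v^{(m)}_b)$ in the direct sum has stabilizer $P_b$. Corollary \ref{CorollaryC} gives the family. The last assertion follows from the first and Proposition \ref{necessary}.
\end{proof}

\begin{Corollary}[= Theorem \ref{mainB}]\label{CorollaryB}
There is a family over $\Spec\Qbar[T,T^{-1}]$ whose fiber over $t\in\CC^\times$ has trivial automorphism group if $t$ is transcendental, and has an involution if $t$ is algebraic.
\end{Corollary}

\begin{proof}
Let $H$ be the free group on the symbols ${\rm e}_{pq}(1)$ and ${\rm e}_{pq}(T)$ in size $3$ and on four further letters. Let $\varepsilon\colon H\to\GL_3(\ZZ[T])$ be the evident representation killing these four letters, and let $z_1,\dots,z_4$ be their exponent sums. By the four squares theorem, the values of the matrix coefficient
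$$
\mu(h)=1+z_1(h)^2+z_2(h)^2+z_3(h)^2+z_4(h)^2+T\,\varepsilon(h)_{12}
$$
are exactly the polynomials in $\ZZ[T]$ with positive constant term. Apply Lemma \ref{reflection} to $\mu$ and $R_0=\ZZ[T]$, substitute $s=T^{-1}$, and apply Corollary \ref{CorollaryC} with $k=\Qbar$.

Every non-zero algebraic number $t$ is a root of some $\mu(h)$, so $h^{-1}\iota h$ is an involution of $X_t$. If $t$ is transcendental, then no $\mu(h)$ vanishes at $t$. Moreover, consider a polynomial of degree $n$ in $s$ over $\ZZ[T]$ whose leading coefficient has non-zero constant term. After the substitution $s=T^{-1}$, it has a non-zero term in $T^{-n}$, so it does not vanish at $t$. Hence Lemma \ref{reflection}(ii) applies, and $\Aut(X_t)$ is trivial.
\end{proof}

\section{Examples}\label{section5}

On a curve, every constructible set is finite or cofinite. So by Proposition \ref{necessary}, if some fiber outside every given countable set has trivial automorphism group, the locus of fibers with automorphisms is countable. Theorem \ref{mainA} then describes all possibilities over an affine curve.

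\begin{Example}
Let $Z\subseteq\ZZ$. There is a family over $\Aff^1_\CC$ with
$$
\Aut(X_t)\cong\ZZ/2\ZZ\ \text{ for }t\in Z,\qquad\Aut(X_t)=\{1\}\ \text{ for }t\in\CC\setminus Z
$$
if and only if $Z$ is recursively enumerable. Indeed, a recursively enumerable set can be listed without repetitions, and Theorem \ref{mainA} applies. Conversely, for a computable sequence $(Z_i)$ in $\Aff^1$, the relation $n\in Z_i$ is decidable for integers $n$, because it is an identity in a fixed finitely generated field.

For unnodal Enriques surfaces, the group of extra automorphisms has order at most $4$ and is trivial outside a proper closed subset \cite{Martin}. This example shows that, for other varieties, a bound on the order does not imply the second property.
\end{Example}

\begin{Example}
List the monic irreducible polynomials $f_1,f_2,\dots\in\QQ[T]$, and form the sequence in which the zero set of $f_j$ appears $j$ times. In the resulting family over $\Aff^1_\CC$, the group $\Aut(X_t)$ is trivial if $t$ is transcendental, and it is a free product of $j$ groups of order $2$ if $f_j(t)=0$. Hence $\Aut(X_t)$ and $\Aut(X_{t'})$ are isomorphic as abstract groups if and only if $t$ and $t'$ are conjugate under a field automorphism of $\CC$.
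\end{Example}

\begin{Example}
The kernel of a representation is the stabilizer of the identity matrix under left multiplication. So Theorem \ref{mainC} gives a family over $\Aff^1_{\Qbar}$ for which $\Aut(X_t)$ is the group of all relations between
$$
\begin{pmatrix}1&t\\0&1\end{pmatrix}\quad\text{and}\quad\begin{pmatrix}1&0\\t&1\end{pmatrix}.
$$
This group is trivial for $|t|\geq2$, by the ping-pong lemma, and hence for all transcendental $t$. It is infinite for $t=1/n$ with $n\geq1$, since the $n$-th powers of the two matrices then generate $\SL_2(\ZZ)$.
\end{Example}

We do not know whether the family in Theorem \ref{mainA} can be defined over $\Qbar$ whenever $B$ and the sequence $(Z_i)$ are. The transcendental numbers $s_\nu$ serve to exclude accidental elements of the stabilizer, and Theorem \ref{mainB} avoids them only for the locus of all algebraic points.

\end{document}
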